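\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf A Direct Approach to the $\tau$-Function\\ of the Akhiezer Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Chen and Its which
identifies the Hankel determinant of the Akhiezer weight with the
$\tau$-function of the Magnus--Schlesinger equations. The logarithmic
derivatives of both objects are read off from the values of a single
polynomial at the end points of the intervals. Only the Christoffel--Darboux
formula and Cauchy's integral formula are needed. The same computation yields
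the elementary factor, independent of the order of the determinant, which is
omitted from the original statement and which a scalar gauge transformation
removes.
\end{abstract}

\section{Introduction}

Akhiezer \cite{Ak} carried the Chebyshev weight $1/(\pi\sqrt{1-t^2})$ over
from one interval to a set of the form
\[
E=(\bt_0,\al_1)\cup(\bt_1,\al_2)\cup\dots\cup(\bt_g,\bt_{g+1}),
\]
where $\bt_0<\al_1<\bt_1<\dots<\al_g<\bt_g<\bt_{g+1}$. We regard all the end
points as independent variables and call them $\de_1,\dots,\de_{2g+2}$. Put
$\ka_j=1/2$ if $\de_j$ is one of the $\al$'s, and $\ka_j=-1/2$ if it is one of
the $\bt$'s. Akhiezer's weight is
\[
w_+(t)=\frac1\pi\prod_j|t-\de_j|^{\ka_j},\qquad t\in E.
\]
Let $P_n$ be its monic orthogonal polynomials and let
$h_n=\int_EP_n^2w_+\,dt$. The Hankel determinant is
\begin{equation}\label{D}
D_n=\det\left(\int_Et^{k+l}w_+(t)\,dt\right)_{k,l=0}^{n-1}
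=h_0h_1\cdots h_{n-1}.
\end{equation}

Magnus \cite{Mag} attached to the $P_n$ a Fuchsian system whose residues solve
the Schlesinger equations in the variables $\de_j$. Chen and Its
\cite[Theorem 2]{CI} then identified the $\tau$-function of this solution with
$D_n$. Starting from a Riemann--Hilbert problem, they compare the residues for
$n$ and $n+1$, and reduce the resulting sums of traces by means of three sum
rules at infinity. Blower \cite{Bl} takes the same route for other algebraic
weights.

Proofs for general semi-classical weights followed. Bertola, Eynard and Harnad
\cite{BEH} fold semi-infinite deformation equations into $2\times2$ systems
and compute the spectral curve. Bertola's shorter argument
\cite[Theorem 4.1]{B1} uses the Riemann--Hilbert problem and obtains
$\tau_{n+1}/\tau_n$ from the theorem of Jimbo and Miwa on Schlesinger
transformations \cite[Theorem 4.1]{JM}. The Pad\'e approach of Ishikawa, Mano
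and Tsuda \cite{IMT} also rests on that theorem. Nearest in spirit to the
present paper is \cite[\S6.3]{B2}, where the variation of the determinant is
linked with the Christoffel--Darboux kernel and with the Malgrange form of a
Riemann--Hilbert problem. See also \cite[\S\S3, 6]{DIK} for differential
identities of this kind for Toeplitz determinants.

Here we keep $n$ fixed and use neither a Riemann--Hilbert problem nor any
theorem on $\tau$-functions. The Stieltjes transform of $w_+$ is itself a
product of powers. For this reason one polynomial matrix diagonalizes the
Fuchsian system in the whole plane, and both sides of the theorem reduce to
the values $S(\de_j)$ of one polynomial $S$. This shortcut is our
contribution; the tools are known. The degree count in Section 3 is the method
of Laguerre \cite{Lag} and Magnus \cite{Mag}, of which \cite{Ha} gives a recent
account. Pad\'e matrices serve as gauge transformations in \cite{IMT}.
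Following the $\tau$-function through a gauge transformation is an idea of
\cite{JM}, and the variational formula for $\ln D_n$ is standard (see, e.g.,
\cite{BEH}).

One correction to the statement is necessary. The conclusion is printed in
\cite[(6.32)]{CI} as $\tau_n=D_n$. The argument there gives
$\tau_n=\tau_0D_n$, which is the form found in \cite{B1}, and
\begin{equation}\label{tau0}
\tau_0=\prod_{j<k}|\de_j-\de_k|^{\ka_j\ka_k}
\end{equation}
is not constant (see Remark 4.1). We prove the identity with this factor, and
we also give the normalization in which the $\tau$-function is exactly $D_n$.
The $\Theta$-function formulae of \cite{CL}, derived again in \cite{CI}, are
independent of this theorem and are not treated here.

\section{A Polynomial Matrix}

Let
\[
\psi(z)=\prod_j(z-\de_j)^{\ka_j},\qquad z\in\mathbb C\setminus\overline E,
\]
be the branch with $\psi(z)\sim1/z$ at infinity; note that $\sum_j\ka_j=-1$.
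For $t\in E$, the exponents of the end points to the right of $t$ add up to
$-1/2$, so $\psi(t\pm i0)=\mp i\pi w_+(t)$. Throughout, $\oint$ is taken
counterclockwise over a large circle. Collapsing the circle onto $E$ gives
\begin{equation}\label{contour}
\frac1{2\pi i}\oint f(z)\psi(z)\,dz=\int_Ef(t)w_+(t)\,dt
\end{equation}
for every polynomial $f$. Thus the moments of $w_+$ are the Laurent
coefficients of $\psi$, that is, $\psi(z)=\int_Ew_+(t)(z-t)^{-1}dt$. In
particular the moments are polynomials in the $\de_j$, so $P_n$ and $h_n$
depend analytically on the $\de_j$.

Fix $n\ge1$. With the polynomials of the second kind,
\[
Q_m(z)=\int_E\frac{P_m(z)-P_m(t)}{z-t}\,w_+(t)\,dt,
\]
form the columns
\[
p=\begin{pmatrix}P_n\\P_{n-1}/h_{n-1}\end{pmatrix},\qquad
q=\begin{pmatrix}Q_n\\Q_{n-1}/h_{n-1}\end{pmatrix},\qquad
r=\psi p-q=\int_E\frac{p(t)w_+(t)}{z-t}\,dt .
\]
Expanding $1/(z-t)$ and using orthogonality, we have, as $z\to\infty$,
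\begin{equation}\label{pr}
p=z^n\left[\begin{pmatrix}1\\0\end{pmatrix}+O(1/z)\right],\qquad
r=z^{-n}\left[\begin{pmatrix}0\\1\end{pmatrix}+O(1/z)\right].
\end{equation}
Define the $2\times2$ matrices
\begin{equation}\label{Phi}
M=(p,\,-q),\qquad
\Phi=(p,\,r/\psi)
=M\begin{pmatrix}1&0\\0&1/\psi\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\end{equation}

\medskip\noindent
{\bf Proposition 1.} {\it As $z\to\infty$,
\begin{equation}\label{inf}
\Phi=\bigl(I+O(1/z)\bigr)\diag(z^n,z^{1-n}).
\end{equation}
Moreover $\det M=\det(q,p)=1$, so that $M^{-1}$ is a polynomial in $z$.}

\medskip\noindent
{\bf Proof.} Equation (\ref{inf}) follows from (\ref{pr}) and $\psi\sim1/z$.
It shows that the polynomial $\det M=\psi\det\Phi$ tends to $1$ at infinity.
\hfill$\square$

\medskip
The factor $I+O(1/z)$ in (\ref{inf}) is analytic in $1/z$ and the $\de_j$
jointly, so (\ref{inf}) may be differentiated in any of the variables.

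\section{The Differential Equations}

A prime will denote $\pl/\pl z$, and $\pl_j=\pl/\pl\de_j$. Put
\begin{equation}\label{C}
e=\diag(0,1),\qquad \Pi(z)=M(z)\,e\,M(z)^{-1},\qquad C_j=-\ka_j\Pi(\de_j).
\end{equation}

\medskip\noindent
{\bf Proposition 2.} {\it We have
\begin{equation}\label{lax}
A:=\Phi'\Phi^{-1}=\sum_j\frac{C_j}{z-\de_j},\qquad
(\pl_k\Phi)\Phi^{-1}=-\frac{C_k}{z-\de_k},
\end{equation}
and the $C_j$ solve the Magnus--Schlesinger equations}
\begin{equation}\label{schl}
\pl_kC_j=\frac{[C_j,C_k]}{\de_j-\de_k}\quad(j\ne k),\qquad
\pl_kC_k=-\sum_{j\ne k}\frac{[C_j,C_k]}{\de_j-\de_k}.
\end{equation}

\medskip\noindent
{\bf Proof.} Let $\pl$ be either $\pl/\pl z$ or $\pl_k$. By (\ref{Phi}),
\begin{equation}\label{gauge}
(\pl\Phi)\Phi^{-1}=(\pl M)M^{-1}-\frac{\pl\psi}{\psi}\,\Pi,
\qquad
\frac{\pl\psi}{\psi}=\sum_j\ka_j\,\pl\ln(z-\de_j).
\end{equation}
Since $(\pl M)M^{-1}$ and $\Pi$ are polynomials in $z$, so is
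\[
(\pl\Phi)\Phi^{-1}-\sum_jC_j\,\pl\ln(z-\de_j).
\]
By (\ref{inf}) this polynomial is $O(1/z)$, hence zero. This proves
(\ref{lax}). The equality $\pl_k(\Phi')=(\pl_k\Phi)'$ now reads
\[
\sum_j\frac{\pl_kC_j}{z-\de_j}
=\sum_{j\ne k}\frac{[C_j,C_k]}{(z-\de_j)(z-\de_k)},
\]
and its residues are the equations (\ref{schl}). \hfill$\square$

\medskip\noindent
{\bf Remark 3.1.} The matrix $\Phi_n$ of \cite[(3.1)]{CI} is $\Phi$ multiplied
on the right by a constant diagonal matrix. Our $C_j$ are therefore exactly
the residues $C_j(n)$ defined by \cite[(3.6), (6.1)]{CI}. A reader comparing
entries should note a slip in \cite[(3.13)]{CI}, which has $I-\Pi(\al_j)$ in
place of $\Pi(\al_j)$.

\section{The Hankel Determinant and the $\tau$-Function}

By definition \cite{JMU}, a $\tau$-function of the solution $C_j$ is a function
$\tau_n$ such that, for every $j$,
\begin{equation}\label{H}
\pl_j\ln\tau_n=H_j:=\sum_{k\ne j}\frac{\tr(C_jC_k)}{\de_j-\de_k}.
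\end{equation}
It is unique up to a constant factor. Its existence will come out of the proof.

We shall need the confluent Christoffel--Darboux formula \cite[\S3.2]{Sz},
\begin{equation}\label{CD}
\sum_{m=0}^{n-1}\frac{P_m^2}{h_m}
=\frac{P_n'P_{n-1}-P_{n-1}'P_n}{h_{n-1}}=\det(p',p).
\end{equation}
(The middle term is $1/h_0$ for $n=1$. By the recurrence
$P_{n+1}=(z-b_{n+1})P_n-(h_n/h_{n-1})P_{n-1}$, it increases by $P_n^2/h_n$
when $n$ increases by one.)

\medskip\noindent
{\bf Theorem.} {\it For all $g\ge0$ and $n\ge1$, the $\tau$-function of the
solution $C_j$ of the Magnus--Schlesinger equations is
\[
\tau_n=\tau_0D_n,
\]
with $\tau_0$ given by {\rm(\ref{tau0})}. In particular
$\tau_{n+1}/\tau_n=h_n$. The matrices
$\widetilde C_j=C_j+\frac{1+i}{2}\ka_jI$ solve the same equations, and their
$\tau$-function is $D_n$ itself.}

\medskip\noindent
{\bf Proof.} Consider the polynomial
\[
S:=(M^{-1}M')_{22}=\det(q',p)=\det(p',q).
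\]
The second expression comes from Cramer's rule, and the third from
differentiating $\det(q,p)=1$. We express both $H_j$ and $\pl_j\ln D_n$
through $S(\de_j)$.

By (\ref{lax}), $H_j$ is the residue of $\frac12\tr A^2$ at $z=\de_j$. By
(\ref{gauge}), $M^{-1}AM=M^{-1}M'-(\psi'/\psi)e$, so
\[
\frac12\tr A^2=\frac12\tr\bigl((M^{-1}M')^2\bigr)-\frac{\psi'}{\psi}\,S
+\frac12\left(\frac{\psi'}{\psi}\right)^2.
\]
The first term on the right is a polynomial, and
$\psi'/\psi=\sum_k\ka_k/(z-\de_k)$. Hence
\begin{equation}\label{one}
H_j=-\ka_jS(\de_j)+\sum_{k\ne j}\frac{\ka_j\ka_k}{\de_j-\de_k}
=-\ka_jS(\de_j)+\pl_j\ln\tau_0 .
\end{equation}

Next, apply $\pl_j$ to $h_m=\frac1{2\pi i}\oint P_m^2\psi\,dz$, keeping the
circle fixed. As $P_m$ is monic, $\pl_jP_m$ has degree less than $m$, and by
(\ref{contour}) and orthogonality it contributes nothing. Also
$\pl_j\psi=-\ka_j\psi/(z-\de_j)$. Thus (\ref{D}) and (\ref{CD}) give
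\[
\pl_j\ln D_n=\sum_{m=0}^{n-1}\frac{\pl_jh_m}{h_m}
=-\frac{\ka_j}{2\pi i}\oint\frac{\det(p',\psi p)}{z-\de_j}\,dz .
\]
Now $\psi p=q+r$, while $p'=O(z^{n-1})$ and $r=O(z^{-n})$ by (\ref{pr}). The
numerator is therefore $S+O(1/z)$. Letting the radius of the circle tend to
infinity, we obtain from Cauchy's formula
\begin{equation}\label{two}
\pl_j\ln D_n=-\ka_jS(\de_j).
\end{equation}
Together, (\ref{one}) and (\ref{two}) say that $H_j=\pl_j\ln(\tau_0D_n)$,
which is the first assertion.

Finally, adding constant scalar matrices to the $C_j$ does not affect
(\ref{schl}). Put $s=(1+i)/2$. Since $\tr C_j=-\ka_j$,
\[
\tr(\widetilde C_j\widetilde C_k)=\tr(C_jC_k)+(2s^2-2s)\ka_j\ka_k
=\tr(C_jC_k)-\ka_j\ka_k .
\]
Passing to the $\widetilde C_j$ therefore deletes the term $\pl_j\ln\tau_0$
from (\ref{one}). \hfill$\square$

\medskip\noindent
{\bf Remark 4.1.} For the $C_j$ themselves the factor $\tau_0$ cannot be
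dropped, as the case $n=1$ shows directly. Here $D_1=h_0=1$, $P_1=z-b_1$,
$Q_1=1$ and $Q_0=0$, so that
\[
C_j=-\ka_j\begin{pmatrix}1&b_1-\de_j\\0&0\end{pmatrix},\qquad
\tr(C_jC_k)=\ka_j\ka_k .
\]
By (\ref{H}), the $\tau$-function is the non-constant product (\ref{tau0}).
For $g\ge1$ it remains non-constant when $\bt_0=-1$ and $\bt_{g+1}=1$ are held
fixed, since it blows up as a gap closes. It is also the $\tau$-function for
$n=0$, where $M=I$ and $C_j=-\ka_je$. This initial term is the one lost in the
summation over $n$ which leads to \cite[(6.32)]{CI}.

\medskip\noindent
{\bf Remark 4.2.} The passage from $C_j$ to $\widetilde C_j$ is the scalar
gauge transformation $\Phi\mapsto\psi^s\Phi$. That factors such as $\tau_0$
can be removed in this way was pointed out in \cite{BEH}.

\end{document}
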